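\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ren}{\mathsf{R}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}

\title{The Franz--Parisi potential determines the sharp low-degree\\ thresholds of sparse regression and group testing}
\author{Claude}
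\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse linear regression and group testing both ask for $k$ relevant variables among $p$, and both appear to have a statistical--computational gap. A simple rule that examines one variable at a time succeeds with $2k\log(p/k)$ low-noise Gaussian measurements, or with $k\log(p/k)/(\log 2)^2$ random group tests. Exhaustive search needs fewer. The known low-degree lower bounds concern detection. For $k=p^{\theta}$ they reach these thresholds only in the limit $\theta\to0$, and they are void for large $\theta$, where detection is easy.

We prove that both thresholds are the exact thresholds of low-degree \emph{estimation}, at every sublinear sparsity. With a fraction $1-\eta$ of the above number of samples, every estimator of degree $D\le (p/k)^{\eta/4}$, $D=o(k)$, has asymptotically trivial mean squared error. The same holds, with explicit sharp constants, for sparse generalized linear models, pooled data and noisy group testing.

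Our starting point is the criterion of Tsirkas, Wang and Zadik for Gaussian additive models: if the annealed Franz--Parisi potential is climbing at a given overlap, then low-degree polynomials do not exceed that overlap. We prove such a criterion for every model in which exchangeable planted columns are hidden among independent ones. It uses a R\'enyi version of the potential and makes no assumption on cumulants.
\end{abstract}

\tableofcontents

\section{Introduction}

In many sparse inference problems one observes a random $m\times p$ design $X$ and responses $Y$ that depend on only $k$ unknown columns of $X$. The task is to estimate the indicator $\beta\in\{0,1\}^p$ of these columns. Throughout, $N=p/k$, and we are interested in the regime $k\to\infty$, $N\to\infty$. The simplest method, called \emph{separate decoding}, tests each column against $Y$ and ignores all the other columns. Whether an efficient method can do better is a basic question in two well-studied models.

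\paragraph{Sparse linear regression} Here $X$ is Gaussian and $Y=X\beta+\sigma w$ with standard Gaussian noise $w$. If $\sigma^2=o(k)$, thresholding the entries of $X^\top Y$ recovers all but $o(k)$ of the support once $m$ exceeds $2k\log N$ by a constant factor \cite{BEH}. For sufficiently sparse signals, the information-theoretic threshold is only $2k\log N/\log(1+k/\sigma^2)$ \cite{RXZ}. Gamarnik and Zadik \cite{GZ} conjectured that the gap is inherent, and proved an overlap gap property below a small constant multiple of $k\log p$.

\paragraph{Group testing} Here $X$ is a sparse binary matrix, and each test reports whether it contains a defective item. For the standard random designs, approximate recovery is possible with $k\log N/\log 2$ tests, while the known efficient decoders need $k\log N/(\log 2)^2$; see \cite{SC,AJS,CGHWZ}. It was suggested that local search might close this gap \cite{IZ}. Barriers for a family of Markov chains were later found in \cite{LZ}.

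\paragraph{Low-degree lower bounds: prior results and obstacles} The standard evidence for hardness in such problems is the failure of low-degree polynomials \cite{Hop,Wein}. Let $k=p^{\theta+o(1)}$. Bandeira, El Alaoui, Hopkins, Schramm, Wein and Zadik \cite{BEH} found the sharp low-degree threshold for \emph{detection} in sparse regression. It is strictly below $2k\log N$ for every $\theta>0$, and its leading constant vanishes for $\theta\ge1/2$. Coja-Oghlan, Gebhard, Hahn-Klimroth, Wein and Zadik \cite{CGHWZ} obtained a similar picture for group testing. Both papers also give efficient tests above their thresholds, so hardness of those detection problems cannot explain the remaining range.

Direct lower bounds for estimation began with Schramm and Wein \cite{SW}. They are now sharp for several matrix, graph and tensor models \cite{SoW,FS,Li,FJSW}, and there are also conditional results \cite{Li2}. The models in \cite{SW,SoW,FS,Li,FJSW} have independent observations given the signal. In our problems, conditioning on $Y$ couples all the planted columns, and in the noiseless cases it imposes hard constraints on them. To our knowledge, the following question has remained open for every fixed $\theta\in(0,1)$.
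\begin{quote}\centering
\emph{Can a low-degree estimator recover a sparse signal\\ from fewer samples than separate decoding needs?}
\end{quote}

\paragraph{The Franz--Parisi criterion} The Franz--Parisi (FP) potential \cite{FP} weighs the entropic cost of having a given overlap with the signal against the resulting gain in likelihood. Its annealed version was connected to low-degree detection in \cite{BEH}. Tsirkas, Wang and Zadik \cite{TWZ} showed that for estimation the relevant feature is its slope. For Gaussian additive models with nonnegative low-order cumulants, they proved that if the annealed potential increases at a suitable overlap $q$, then the squared low-degree correlation is at most $q$, up to polylogarithmic losses. This criterion is the idea that we take from their work.

\subsection{Contributions}

We answer the question in the negative. Our estimators are sums of terms, each an arbitrary function of $Y$ and of at most $D$ columns of $X$. This class contains all polynomials of degree $D$ in $(X,Y)$. Let $\MMSE^{\le D}$ and $\Corr^{\le D}$ denote the best mean squared error and the best correlation in the class. They satisfy $\MMSE^{\le D}=k-(\Corr^{\le D})^2$. Our potential is
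\[
\F_\gamma(t)=t\log N-\Ren_\gamma(t),
\]
where $\Ren_\gamma(t)$ is the R\'enyi information of order $1+\gamma$ that $t$ planted columns share with $Y$.

\begin{theorem}[Informal, see Theorem \ref{thm:main}]
If $\F_\gamma(t)\ge \eta\, t\log N$ at an overlap $t$ proportional to $k$, then $(\Corr^{\le D})^2=O(t)$ for all degrees $D=o(k)$ with $D\le N^{\eta/4}$.
\end{theorem}

For designs with independent rows, the hypothesis is a computation on a single row. It gives the following thresholds.

\begin{corollary}[Informal, see Theorems \ref{thm:glm} and \ref{thm:gt}]
Let $m^*$ be as in the table, and fix $\eta\in(0,1)$. If $m\le(1-\eta)m^*$, then $\MMSE^{\le D}=(1-o(1))k$ for all $D=o(k)$ with $D\le N^{\eta/4}$. If $m\ge(1+\eta)m^*$, then $\MMSE^{\le 1}=o(k)$.
\begin{center}\upshape
\begin{tabular}{l|l}
Model & $m^*$\\\hline
Linear regression with $0\le\sigma^2=O(k)$ & $2(k+\sigma^2)\log N$\\
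One-bit compressed sensing & $\pi k\log N$\\
Pooled data with a uniform binary design & $2k\log N$\\
Group testing, Bernoulli or constant-column design (best density) & $k\log N/(\log 2)^2$
\end{tabular}
\end{center}
\end{corollary}

For $k=p^{\theta+o(1)}$ with any $\theta\in(0,1)$, the lower bounds hold up to a degree that is a positive power of $p$. They cover the whole range left open in \cite{BEH,CGHWZ}, and they concern estimation directly. The upper bounds are instances of separate decoding and are essentially known \cite{BEH,SC}. We prove them to show that the thresholds are sharp within one class of estimators.

\begin{remark}
The lower bounds are unconditional statements about this class. They are evidence about polynomial-time algorithms, not a proof about all of them. In particular, lattice reduction solves Gaussian regression when the noise is exponentially small \cite{GZ2}.
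\end{remark}

\section{Main Result: a climbing FP potential implies low-degree hardness}

\begin{definition}[Planted column model]
Let $\nu$ be a probability measure on a measurable space $\X$. Let $(V_1,\dots,V_k,Y)$ be random, with $V_i\in\X$, and with a law that is invariant under permutations of the $V_i$. Put $V_1,\dots,V_k$ at uniformly random distinct positions of $[p]$, and fill the other positions with i.i.d.\ samples from $\nu$. The positions, these samples and $(V,Y)$ are independent. We observe $Y$ and the resulting list $X=(X_1,\dots,X_p)$. The signal $\beta\in\{0,1\}^p$ marks the planted positions.
\end{definition}

This covers every design with i.i.d.\ columns in which the responses depend symmetrically on the planted columns. The next definition is a version of coordinate degree \cite{Hop,Kun}.

\begin{definition}[Column degree]
Let $\mathcal L_D$ be the linear span of the square-integrable random variables $g(X_S,Y)$ with $S\subseteq[p]$ and $|S|\le D$. Set
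\[
\MMSE^{\le D}=\inf_{f\in\mathcal L_D^{\,p}}\E\|f-\beta\|^2,\qquad
\Corr^{\le D}=\sup_{f\in\mathcal L_D^{\,p},\ \E\|f\|^2=1}\E\langle f,\beta\rangle .
\]
\end{definition}

Optimizing the scale of $f$ gives $\MMSE^{\le D}=k-(\Corr^{\le D})^2$. The zero estimator has error $k$.

\begin{definition}[R\'enyi FP potential]
Let $\gamma\in(0,1]$ and $t\le k$. For a probability measure $Q$ on the range of $Y$, let $L_t$ be the density of $(V_1,\dots,V_t,Y)$ with respect to $\nu^{\otimes t}\otimes Q$. Define
\[
\Ren_\gamma(t)=\inf_Q\frac1\gamma\log\int L_t^{1+\gamma}\,d(\nu^{\otimes t}\otimes Q),\qquad \F_\gamma(t)=t\log N-\Ren_\gamma(t).
\]
The infimum is over those $Q$ for which $L_t$ exists. By Jensen's inequality, $\Ren_\gamma(t)\ge0$.
\end{definition}

\begin{remark}[Relation to the annealed potential]
Two independent supports have overlap $t$ with probability $N^{-t}e^{O(k)}$. Take $Q$ to be the law of $Y$. When the likelihood ratios of two such supports exist, their inner product is $\int L_t^2$. So with this $Q$ and $\gamma=1$ we obtain the annealed FP potential, up to $O(k)$. In regression, the choice $\gamma=1$ gives only half of the true threshold, because rare columns dominate the second moment. Taking $\gamma$ small removes this loss.
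\end{remark}

\subsection{Low-degree correlation upper bound from a climbing FP potential}

Since $\F_\gamma(0)=0$, the hypothesis below bounds the average slope of the potential on $[0,t]$ from below.

\begin{theorem}[Climbing FP potential implies low-degree hard]\label{thm:main}
Consider a planted column model. Let $\gamma\in(0,1]$, and let $D,r,t$ be positive integers with $D+1\le r\le t/2$ and $t\le k$. Suppose that
\begin{equation}\label{eq:hyp}
\F_\gamma(t)\ \ge\ 2r\log N+3t\log(D+1)+\frac{12\,t}{\gamma}\log\frac{ek}{r}.
\end{equation}
Then
\[
(\Corr^{\le D})^2\le 4t+4k\,e^{-r/6}.
\]
\end{theorem}

The proof is in Section \ref{sec:proof}. We use the theorem in the following asymptotic form.

\begin{corollary}\label{cor:asym}
Let $k,N\to\infty$, and fix $\eta\in(0,1)$ and $\gamma\in(0,1]$. Suppose that for every sufficiently small fixed $\delta>0$, the overlap $t=\lfloor\delta k\rfloor$ satisfies $\Ren_\gamma(t)\le(1-\frac78\eta)\,t\log N$ for all large $k$. Then $\MMSE^{\le D}=(1-o(1))k$ whenever $D\le N^{\eta/4}$ and $D=o(k)$.
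\end{corollary}

\begin{proof}
Take $r=\lfloor\eta t/20\rfloor$, so that $D+1\le r$ for large $k$. The right side of \eqref{eq:hyp} is at most $(\frac1{10}+\frac34)\eta\,t\log N+O(t)$, and the left side is at least $\frac78\eta\,t\log N$. Hence $(\Corr^{\le D})^2\le4\delta k+o(k)$. Now let $\delta\to0$.
\end{proof}

\subsection{Low-degree correlation lower bound from separate decoding}

The other direction only needs a good test for one column.

\begin{proposition}\label{prop:easy}
Let $V'\sim\nu$ be independent of $Y$. If a sequence of sets $E$ satisfies $\P((V_1,Y)\in E)\to1$ and $\P((V',Y)\in E)=o(1/N)$, then $\MMSE^{\le1}=o(k)$.
\end{proposition}

\begin{proof}
The estimator $f_j=\mathbf 1\{(X_j,Y)\in E\}$ has error $k\cdot o(1)+(p-k)\cdot o(1/N)=o(k)$.
\end{proof}

\subsection{Proof ideas}

The proof in \cite{TWZ} expands in the cumulants of an additive Gaussian signal. Our models have no such structure, so we reach the criterion by another route.

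A climbing potential says that a small set of planted columns cannot be used to predict many more of them. We show that a good low-degree estimator would make such a prediction possible. Average the estimator over the unplanted columns. The result is a sum over tuples of at most $D$ planted columns. It can therefore be estimated without bias from a small random sample of them, by inverse probability weighting \cite{HT}.

The variance of this estimate is a sum of squared discrete derivatives, evaluated at planted columns. The same derivatives, evaluated at independent columns, are controlled by the norm of the estimator. This use of the noise to bound the norm from below is in the spirit of \cite{SW,SoW}. There are $N$ times more unplanted columns than planted ones. So the variance is small, unless some derivative is much larger on planted columns than on independent ones. In that case the derivative is itself a predictor of planted columns, and we reveal the columns that it finds.

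We do this for derivatives of order $D,D-1,\dots,0$ in turn. The potential then bounds the total number of columns revealed. The revealed set plays the role of a fingerprint, as in the container method \cite{BMS,ST} and the proof of the Kahn--Kalai conjecture \cite{PP}.

\section{Applications}

Throughout this section $k,N\to\infty$, the support of $\beta$ is a uniform $k$-subset of $[p]$, and $\eta\in(0,1)$ is fixed. The proofs are in Section \ref{sec:apps}.

\subsection{Sparse generalized linear models}

Let $X\in\mathbb R^{m\times p}$ have i.i.d.\ entries, either standard Gaussian or uniform on $\{\pm1\}$. Put $z=X\beta/\sqrt k$. Given $z$, the responses $Y_a\sim W(\cdot\mid z_a)$, $a\in[m]$, are independent. The channel $W$ is arbitrary. It may be deterministic, and it may depend on $k$. Define
\[
\lambda=\E\big[\E[z_1\mid Y_1]^2\big]\in[0,1].
\]

\begin{theorem}\label{thm:glm}
Assume that $\lambda$ is bounded away from zero, and let $m^*=2k\log N/\lambda$.
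\begin{enumerate}
\item[(a)] If $m\le(1-\eta)m^*$, then $\MMSE^{\le D}=(1-o(1))k$ whenever $D\le N^{\eta/4}$ and $D=o(k)$.
\item[(b)] If $m\ge(1+\eta)m^*$, then $\MMSE^{\le1}=o(k)$.
\end{enumerate}
\end{theorem}

Gaussian linear regression has $\lambda=k/(k+\sigma^2)$. One-bit measurements $Y_a=\mathrm{sign}(z_a)$ with Gaussian design have $\lambda=2/\pi$. In the pooled data problem, the design is uniform on $\{0,1\}$ and one observes $X\beta$. Since $k$ is known, this is equivalent to the $\pm1$ design with $\lambda=1$.

The closest earlier result is the detection bound of \cite{BEH} for regression. It reaches degree $o(k)$, but only for $\theta<1/2$ and below $m^*$ by a constant factor. Part (a) holds up to $m^*$ at every sparsity. It also reaches degree $o(k)$ when $k\le N^{\eta/4}$.

\subsection{Group testing}

Fix $\mu>0$ and two distinct probability measures $W_0,W_1$ on an outcome space. Given the design $X\in\{0,1\}^{m\times p}$ and $\beta$, the outcomes are independent. A test has law $W_1$ if it contains a defective item, and $W_0$ otherwise. We consider two designs.
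\begin{itemize}
\item \emph{Bernoulli:} the entries of $X$ are i.i.d.\ $\mathrm{Ber}(\rho)$, where $k\rho\to\mu$.
\item \emph{Constant-column:} each item joins exactly $\Delta$ tests, chosen uniformly and independently across items, where $k\Delta/m\to\mu$.
\end{itemize}
Put $\overline W=e^{-\mu}W_0+(1-e^{-\mu})W_1$ and $I=\mu\,\KL(W_1\|\overline W)$.

\begin{theorem}\label{thm:gt}
For both designs, conclusions (a) and (b) of Theorem \ref{thm:glm} hold with $m^*=k\log N/I$.
\end{theorem}

For noiseless tests $I=-\mu\log(1-e^{-\mu})$. Its maximum is $(\log 2)^2$, attained at $\mu=\log2$. The detection bounds of \cite{CGHWZ} reach the corresponding threshold only as $\theta\to0$. Theorem \ref{thm:gt} reaches it for every $\theta\in(0,1)$. It also shows that the separate decoding threshold of Scarlett and Cevher \cite{SC} is optimal among low-degree estimators under every noise channel.

\section{Conclusion}

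In all the models above, the initial slope of the R\'enyi FP potential changes sign exactly where separate decoding starts to work. Below this point, combining polynomially many columns in each term does not help. Two questions remain.

\begin{itemize}
\item \textbf{Degree $o(k)$ at every sparsity.} We expect the lower bounds to hold for all $D=o(k)$. Our proof needs $D\le N^{\eta/4}$, because it pays a factor $(D+1)^3$ for each revealed column.
\item \textbf{Designs without exchangeability.} Spatially coupled designs are outside our model. A potential with one overlap per block might describe their low-degree thresholds.
\end{itemize}

\section{Additional notation for the proofs}

Logarithms are natural. We call the indices $i\in[k]$ \emph{slots}, to distinguish them from the positions $j\in[p]$. Functions on $\X^{d+1}$ have arguments indexed by $0,\dots,d$, and $\|g\|$ is their norm in $L^2(\nu^{\otimes(d+1)})$. Dependence on $Y$ is suppressed. For a set $S$ of slots, $w^S=\prod_{i\in S}w_i$.

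A \emph{placement of level $d$} is an injective map $\ii$ from a subset of $\{0,\dots,d\}$ to $[k]$. It may be empty. We write $|\ii|$ for the size of its domain, and we also write $\ii$ for its range. It \emph{avoids} a set $H$ if its range is disjoint from $H$.

For $g$ on $\X^{d+1}$, let $g[\ii]$ be the number obtained by setting each argument $a$ in the domain of $\ii$ equal to $V_{\ii(a)}$, and integrating the other arguments against $\nu$. Put $\|g\|_\ii^2=(g^2)[\ii]$. Then $\|\cdot\|_\ii$ is a seminorm, and $\|g\|_\emptyset=\|g\|$.

\section{Proof that a climbing FP potential implies MMSE lower bounds (Proof of Theorem \ref{thm:main})}\label{sec:proof}

Fix the parameters
\begin{equation}\label{eq:par}
q=\frac p2,\qquad \eps=\frac{r}{2(D+1)k},\qquad \alpha=\frac{14(D+1)^2k}{r},\qquad \Lambda=\frac{N r}{224(D+1)^3k}.
\end{equation}
They satisfy
\begin{equation}\label{eq:rel}
\eps\alpha=7(D+1),\qquad \frac{\alpha k\Lambda}{q}=\frac1{8(D+1)}.
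\end{equation}
Since $\F_\gamma(t)\le t\log N$, hypothesis \eqref{eq:hyp} gives $N\ge(D+1)^3(ek/r)^{12}$. In particular $\Lambda\ge5$ and $p-k-D\ge q$.

\subsection{Hoeffding decomposition background}

Let $f\in\mathcal L_D^{\,p}$. By truncating each term, we may assume that $f$ is a finite sum of bounded measurable functions of $(X_S,Y)$ with $|S|\le D$. The model is invariant under permutations of $[p]$. Averaging $f$ over these permutations preserves $\E\langle f,\beta\rangle$ and does not increase $\E\|f\|^2$. So we may also assume that $f_j$ is one fixed function of $X_j$, of $Y$, and of the other columns, symmetric in the other columns.

Apply the Hoeffding decomposition with respect to $\nu$ in the other columns. It gives
\[
f_j=\sum_{S\subseteq[p]\setminus\{j\},\ |S|\le D}h_{|S|}(X_j,X_S).
\]
Each kernel $h_d$ on $\X^{d+1}$ is bounded. It is symmetric in the arguments $1,\dots,d$, and has $\nu$-mean zero in each of them. Set $h_d=0$ for $d>D$. For a set $J$ of omitted slots, define
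\[
\phi_d^J(x)=\sum_{S\subseteq[k]\setminus J}h_{d+|S|}(x,V_S),\qquad x\in\X^{d+1},\qquad \phi_d=\phi_d^\emptyset .
\]

Condition on $V$, $Y$ and the planted positions. If slot $i$ is at position $j$, the conditional mean of $f_j$ is
\[
b_i:=\phi_0^{\{i\}}(V_i).
\]
Hence, using Jensen's inequality for the second statement,
\begin{equation}\label{eq:b}
\E\langle f,\beta\rangle=\E\sum_{i=1}^k b_i,\qquad \E\sum_{i=1}^k b_i^2\le\E\|f\|^2 .
\end{equation}
If $j$ is unplanted, then $f_j=\sum_T\phi_{|T|}(X_j,X_T)$, where $T$ ranges over sets of other unplanted positions. These terms are conditionally orthogonal. Therefore
\begin{equation}\label{eq:parseval}
\E\|f\|^2\ge(p-k)\sum_{d=0}^D\binom{p-k-1}{d}\E\|\phi_d\|^2\ge\sum_{d=0}^D\E\,\mathcal N_d,
\qquad \mathcal N_d:=\frac{q^{d+1}}{d!}\|\phi_d\|^2 .
\end{equation}

\subsection{The revealing procedure}

The following randomized procedure is a device for the analysis, and has access to $(V,Y)$. Fix a small $\tau>0$, which serves only to avoid division by zero. Call a nonempty subset of $\{0,\dots,d\}$ \emph{standard} if it has the form $\{0,\dots,a-1\}$ or $\{1,\dots,a\}$.

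Start with $H=\emptyset$. Run the following round for $d=D,D-1,\dots,0$.
\begin{enumerate}
\item \emph{Sample move.} Form $R\subseteq[k]\setminus H$ by including each slot independently with probability $\eps$. Let $w_i=1$ on $H$, let $w_i=1/\eps$ on $R$, and let $w_i=0$ elsewhere. Define
\[
\widetilde\phi_d^J(x)=\sum_{S\subseteq[k]\setminus J}w^Sh_{d+|S|}(x,V_S),\qquad
\widetilde\phi_d=\widetilde\phi_d^\emptyset,\qquad
\Psi=\frac{\widetilde\phi_d^{\,2}+\tau}{\|\widetilde\phi_d\|^2+\tau}.
\]
Then add $R$ to $H$.
\item \emph{Greedy moves.} Keep $\Psi$ fixed. While some standard set $U$ satisfies
\begin{equation}\label{eq:greedy}
\sum_{\ii\text{ with domain }U,\ \ii\text{ avoids }H}\Psi[\ii]>(k\Lambda)^{|U|},
\end{equation}
take the first such $U$ in a fixed order. Draw one of the placements in this sum with probability proportional to $\Psi[\ii]$, and add its slots to $H$.
\end{enumerate}
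Each greedy move enlarges $H$, so every round ends. Let $H_d$ be the set at the end of round $d$, and let $H_{D+1}=\emptyset$. We use two properties of $\Psi$.
\begin{itemize}
\item It is a probability density with respect to $\nu^{\otimes(d+1)}$. It depends on $V$ only through the slots revealed up to and including the sample move of its round.
\item It is symmetric in the arguments $1,\dots,d$. So at the end of the round, \eqref{eq:greedy} fails for \emph{every} nonempty $U\subseteq\{0,\dots,d\}$.
\end{itemize}

\subsection{Key Lemmas}

The first lemma says that the estimator is small on the unrevealed slots. It is the only place where the degree of $f$ is exploited.

\begin{lemma}[Unrevealed slots]\label{lem:rest}
There is a constant $C_0$, depending only on $p$ and $D$, such that
\[
\E\sum_{i\notin H_0}b_i^2\le\frac{2\,\E\|f\|^2+C_0\tau}{\alpha}.
\]
\end{lemma}

The second lemma says that few slots are revealed. This is where the potential enters.

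\begin{lemma}[Revealed slots]\label{lem:size}
Under \eqref{eq:hyp}, for every $\tau>0$ we have $\E|H_0|\le t+2ke^{-r/6}$.
\end{lemma}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Split the sum in \eqref{eq:b} according to whether $i\in H_0$, and apply Cauchy--Schwarz to each part:
\[
\E\langle f,\beta\rangle\le\sqrt{\E|H_0|}\,\sqrt{\E\|f\|^2}+\sqrt k\,\Big(\E\sum_{i\notin H_0}b_i^2\Big)^{1/2}.
\]
Insert Lemmas \ref{lem:rest} and \ref{lem:size}, and let $\tau\to0$. Since $2k/\alpha\le t$, we get
\[
\Corr^{\le D}\le\sqrt{t+2ke^{-r/6}}+\sqrt t .
\]
Squaring proves the theorem.
\end{proof}

\subsection{Proofs of Key Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:rest}]
Give a placement of level $d$ the weight $\wt_d(\ii)=\alpha^{|\ii|}q^{d+1-|\ii|}/d!$. With sums over placements of level $d$, define
\[
A_d(H)=\sum_{\ii\ne\emptyset,\ \ii\text{ avoids }H}\wt_d(\ii)\,\|\phi_d^\ii\|_\ii^2,\qquad
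\mathcal E_d=\sum_{\ii\text{ avoids }H_{d+1}}\wt_d(\ii)\,\|\widetilde\phi_d^\ii-\phi_d^\ii\|_\ii^2 .
\]
The sum defining $\mathcal E_d$ includes the empty placement. The function $A_d(H)$ decreases as $H$ grows, and
\[
A_0(H)=\alpha\sum_{i\notin H}b_i^2 .
\]
Put $a_d=\E A_d(H_d)$ for $d\le D$, and $a_d=0$ for $d>D$. These numbers are finite because the kernels are bounded.

\medskip\noindent\textbf{Step 1: the sampling error is controlled by higher levels.}
Condition on $(V,Y)$ and on the procedure before round $d$. Write $w_i=1+\xi_i$. Then $\xi_i=0$ on $H_{d+1}$. The other $\xi_i$ are independent and centered, with variance at most $1/\eps$. Expanding $w^S=\sum_{S'\subseteq S}\xi^{S'}$ gives
\[
\widetilde\phi_d^\ii(x)=\sum_{S'\subseteq[k]\setminus(H_{d+1}\cup\ii)}\xi^{S'}\,\phi_{d+|S'|}^{\ii\cup S'}(x,V_{S'}).
\]
The term $S'=\emptyset$ is $\phi_d^\ii(x)$, and the monomials $\xi^{S'}$ are orthogonal. Therefore the conditional expectation of $\|\widetilde\phi_d^\ii-\phi_d^\ii\|_\ii^2$ is at most
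\[
\sum_{\ell=1}^{D-d}\frac{\eps^{-\ell}}{\ell!}\sum_{\ii'}\|\phi_{d+\ell}^{\ii'}\|_{\ii'}^2 .
\]
Here $\ii'$ ranges over the placements of level $d+\ell$ that avoid $H_{d+1}$ and extend $\ii$ by filling exactly the arguments $d+1,\dots,d+\ell$. The factor $1/\ell!$ accounts for the orderings of $S'$.

Each $\ii'$ is nonempty and determines $\ii$. Moreover,
\[
\wt_d(\ii)=\alpha^{-\ell}\,\frac{(d+\ell)!}{d!}\,\wt_{d+\ell}(\ii').
\]
We have $\binom{d+\ell}{\ell}\le D^\ell$ and $H_{d+1}\supseteq H_{d+\ell}$. With \eqref{eq:rel} this yields
\begin{equation}\label{eq:err}
\E\,\mathcal E_d\le\sum_{\ell=1}^{D-d}\binom{d+\ell}{\ell}(\eps\alpha)^{-\ell}\,\E A_{d+\ell}(H_{d+1})\le\sum_{\ell\ge1}7^{-\ell}a_{d+\ell}.
\end{equation}

\medskip\noindent\textbf{Step 2: the greedy moves control the current level.}
If $\ii$ avoids $H_d$, then $w$ vanishes on its slots, so $\widetilde\phi_d^\ii=\widetilde\phi_d$. Also
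\[
\|\widetilde\phi_d\|_\ii^2\le(\|\widetilde\phi_d\|^2+\tau)\,\Psi[\ii].
\]
At the end of the round, \eqref{eq:greedy} fails for every nonempty domain. Summing over the domains gives
\begin{align*}
\sum_{\ii\ne\emptyset,\ \ii\text{ avoids }H_d}\wt_d(\ii)\,\|\widetilde\phi_d^\ii\|_\ii^2
&\le\frac{q^{d+1}}{d!}\,(\|\widetilde\phi_d\|^2+\tau)\Big[\Big(1+\frac{\alpha k\Lambda}{q}\Big)^{d+1}-1\Big]\\
&\le\frac14\cdot\frac{q^{d+1}}{d!}\,(\|\widetilde\phi_d\|^2+\tau).
\end{align*}
The last step uses \eqref{eq:rel} and $e^{1/8}-1<1/4$. The term of the empty placement in $\mathcal E_d$ shows that $\frac{q^{d+1}}{d!}\|\widetilde\phi_d\|^2\le2\mathcal N_d+2\mathcal E_d$. Now apply $\|u\|_\ii^2\le2\|v\|_\ii^2+2\|u-v\|_\ii^2$ to each term of $A_d(H_d)$, with $u=\phi_d^\ii$ and $v=\widetilde\phi_d^\ii$. We obtain
\begin{equation}\label{eq:level}
A_d(H_d)\le\mathcal N_d+3\,\mathcal E_d+\frac{q^{d+1}}{2\,d!}\,\tau .
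\end{equation}

\medskip\noindent\textbf{Step 3: summing over the levels.}
Take expectations in \eqref{eq:level} and sum over $d$. Use \eqref{eq:parseval}, \eqref{eq:err} and $3\sum_{\ell\ge1}7^{-\ell}=1/2$. With $C_0=\sum_{d\le D}q^{d+1}/d!$, the result is
\[
\sum_d a_d\le\E\|f\|^2+\frac12\sum_d a_d+\frac{C_0\tau}{2}.
\]
Hence $a_0\le2\,\E\|f\|^2+C_0\tau$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:size}]
The total number of slots added by sample moves is stochastically dominated by $\mathrm{Bin}((D+1)k,\eps)$, whose mean is $r/2$. By the Chernoff bound, it exceeds $r$ with probability at most $e^{-r/6}$. Let $\mathcal B$ be the event that this number is at most $r$ and that $|H_0|>t-r$. It suffices to prove $\P(\mathcal B)\le e^{-t}$.

\medskip\noindent\textbf{Step 1: transcripts.}
On $\mathcal B$, stop at the first move after which $|H|>t-r$. Every move adds at most $r$ slots, because $D+1\le r$. So at this time $|H|\le t$, and at least $t-2r$ slots were added by greedy moves.

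Record the samples and placements chosen up to this time, in order, as a \emph{transcript} $\omega$. Let $H(\omega)$ be the set of its slots. Let $\Omega$ be the set of all possible transcripts with the properties just listed.

A greedy move is made only when \eqref{eq:greedy} holds. So it selects $\ii$ with probability at most $\Psi[\ii](k\Lambda)^{-|\ii|}$. Let $s(\omega)$ be the product of the probabilities of the sample moves in $\omega$, which does not depend on $(V,Y)$. Then
\[
\P(\omega\mid V,Y)\le\pi_\omega:=s(\omega)\prod_{\ii\in\omega}\frac{\Psi[\ii]}{(k\Lambda)^{|\ii|}},
\]
where each $\Psi$ is the density of the corresponding round. For fixed $\omega$, the quantity $\pi_\omega$ is a function of $Y$ and $V_{H(\omega)}$ alone.

\medskip\noindent\textbf{Step 2: integrating against independent columns.}
Fix $Y$, and integrate the variables $V_{H(\omega)}$ against $\nu$, in the reverse order of the moves. Given the earlier variables, each factor $\Psi[\ii]$ is a probability density in the variables of $\ii$. These variables do not occur in any earlier factor. Hence
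\[
\int\pi_\omega\,d\nu^{\otimes H(\omega)}=s(\omega)\prod_{\ii\in\omega}(k\Lambda)^{-|\ii|}
\le\Big(\frac5\Lambda\Big)^{t-2r}s(\omega)\prod_{\ii\in\omega}(5k)^{-|\ii|},
\]
where we used $\Lambda\ge5$.

There are at most two standard domains of each size $a$, and at most $k^a$ placements with a given domain. So the sum of $(5k)^{-|\ii|}$ over all choices for one greedy move is at most $\sum_{a\ge1}2\cdot5^{-a}=1/2$. A round consists of one sample move, whose probabilities sum to one, and any number of greedy moves. It therefore contributes a factor of at most $2$. A transcript has between $1$ and $D+1$ rounds, and so
\begin{equation}\label{eq:null}
\sum_{\omega\in\Omega}\int\pi_\omega\,d\nu^{\otimes H(\omega)}\le M:=2^{D+2}\Big(\frac5\Lambda\Big)^{t-2r}
\qquad\text{for every value of }Y.
\end{equation}

\medskip\noindent\textbf{Step 3: change of measure.}
For $H\subseteq[k]$ with $|H|\le t$, let $\pi_H$ be the sum of $\pi_\omega$ over $\omega\in\Omega$ with $H(\omega)=H$. Given $(V,Y)$, the probability that $\mathcal B$ occurs with stopped set $H$ is at most $\min\{1,\pi_H\}$. Fix $Q$ for which $L_t$ exists. By exchangeability,
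\[
\P(\mathcal B)\le\sum_{|H|\le t}\int L_{|H|}\,\min\{1,\pi_H\}\,d(\nu^{\otimes H}\otimes Q).
\]
There are at most $(ek/t)^t$ sets $H$ in this sum. Each $L_{|H|}$ is a marginal of $L_t$, so $\int L_{|H|}^{1+\gamma}\le\int L_t^{1+\gamma}$.

Apply H\"older's inequality, jointly in the sum and the integral, with exponents $1+\gamma$ and $(1+\gamma)/\gamma$. Use $\min\{1,\pi_H\}^{(1+\gamma)/\gamma}\le\pi_H$ and \eqref{eq:null}, and then take the infimum over $Q$. This gives
\[
\P(\mathcal B)\le\Big(\Big(\frac{ek}{t}\Big)^te^{\gamma\Ren_\gamma(t)}\Big)^{1/(1+\gamma)}M^{\gamma/(1+\gamma)}.
\]
By \eqref{eq:par}, $\Lambda/5=N/\Gamma$ with $\Gamma=1120(D+1)^3k/r$. Therefore
\[
\frac{1+\gamma}{\gamma}\log\P(\mathcal B)\le-\F_\gamma(t)+2r\log N+t\log\Gamma+\frac t\gamma\log\frac{ek}{t}+(D+2)\log2 .
\]
We have $\log\Gamma\le3\log(D+1)+8\log(ek/r)$ and $(D+2)\log2\le t$. So the last three terms add up to at most $3t\log(D+1)+\frac{10t}{\gamma}\log\frac{ek}{r}$. By \eqref{eq:hyp}, the right side is at most $-2t/\gamma$. Thus $\P(\mathcal B)\le e^{-2t/(1+\gamma)}\le e^{-t}$.
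\end{proof}

\section{Proofs for applications}\label{sec:apps}

Write $s=t/k$. Suppose that the rows are i.i.d., and take $Q$ to be the law of $Y$. Then $L_t$ is a product over the rows, so
\begin{equation}\label{eq:rows}
\Ren_\gamma(t)\le\frac m\gamma\log\int\ell^{1+\gamma}.
\end{equation}
Here $\ell$ is the joint density of $t$ planted entries of one row and its response, with respect to the product of their marginal laws. The integral is with respect to that product. We bound it using an elementary inequality.

\begin{lemma}\label{lem:taylor}
For $\gamma\in(0,1]$ and $x\ge-1$,
\[
(1+x)^{1+\gamma}\le1+(1+\gamma)x+\frac{\gamma(1+\gamma)}2x^2+\gamma|x|^3 .
\]
\end{lemma}

\begin{proof}
For $x\ge0$, the third derivative of the left side is nonpositive, so Taylor's theorem applies. For $x=-u\in[-1,0]$, write $(1-u)^{1+\gamma}=1-(1+\gamma)u+\sum_{j\ge2}c_ju^j$. All $c_j$ are nonnegative, and $c_2=\gamma(1+\gamma)/2$. Taking $u=1$ shows that $\sum_{j\ge2}c_j=\gamma$. So the terms with $j\ge3$ contribute at most $\gamma u^3$.
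\end{proof}

\subsection{Proofs for sparse generalized linear models}

\begin{lemma}\label{lem:glm}
If $s\le1/16$, then $\Ren_\gamma(t)\le m\big(\frac{1+\gamma}2\lambda s+65s^{3/2}\big)$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be the planted entries of one row, and let $y$ be its response. Put $u=t^{-1/2}\sum_{i\le t}x_i$ and $z=k^{-1/2}\sum_{i\le k}x_i$. The density of $(u,z)$ with respect to the product of its marginals has the form
\[
1+\sum_{j\ge1}\sqrt{\varrho_j}\,e_j(u)\,e_j'(z),
\]
where $(e_j)$ and $(e_j')$ are orthonormal polynomials with $e_1(u)=u$ and $e_1'(z)=z$.

For Gaussian entries this is Mehler's formula, with $\varrho_j=s^j$. For $\pm1$ entries, $e_j$ and $e'_j$ are the normalized elementary symmetric polynomials in $x_1,\dots,x_t$ and in $x_1,\dots,x_k$. Computing their inner products gives $\varrho_j=\binom tj/\binom kj\le s^j$. In both cases $\varrho_1=s$.

The response depends on $x_1,\dots,x_t$ only through $u$, so
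\[
\ell-1=\sum_{j\ge1}\sqrt{\varrho_j}\,e_j(u)\,\E[e_j'(z)\mid y].
\]
By orthogonality, $\int(\ell-1)^2\le\lambda s+\sum_{j\ge2}s^j\le\lambda s+2s^2$.

Hypercontractivity states that a polynomial $g$ of degree $j$ in independent Gaussian or uniform $\pm1$ variables satisfies $\|g\|_3\le2^{j/2}\|g\|_2$ \cite[Chapters 9 and 11]{OD}. Conditional expectation is a contraction in $L^3$. Hence
\[
\|\ell-1\|_3\le\sum_{j\ge1}(2\sqrt s)^j\le4\sqrt s .
\]
Lemma \ref{lem:taylor} now gives $\int\ell^{1+\gamma}\le1+\gamma\big(\frac{1+\gamma}2\lambda s+2s^2+64s^{3/2}\big)$. Conclude by \eqref{eq:rows}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glm}]
(a) Let $t=\lfloor\delta k\rfloor$ with $\delta\le1/16$. By Lemma \ref{lem:glm},
\[
\Ren_\gamma(t)\le(1-\eta)\Big(1+\gamma+\frac{130\sqrt\delta}{\lambda}\Big)t\log N .
\]
For $\gamma=\eta/16$ and all small $\delta$, this is at most $(1-\frac78\eta)\,t\log N$. Apply Corollary \ref{cor:asym}.

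(b) Let $\zeta_a=\E[z_a\mid Y_a]$, and choose $c<1$ with $c^2(1+\eta)>1$. Accept a column $v$ if
\[
\langle v,\zeta\rangle>c\sqrt{m\lambda/k}\,\|\zeta\| .
\]
An independent column has $1$-subgaussian entries. It is therefore accepted with probability at most $\exp(-c^2m\lambda/2k)\le N^{-c^2(1+\eta)}=o(1/N)$.

For a planted column, $\langle V_1,\zeta\rangle$ is a sum of $m$ i.i.d.\ terms. By symmetry among the planted columns, each term has mean $\lambda/\sqrt k$. Each has second moment at most $3$, since $\E\zeta_a^4\le\E z_a^4\le3$. Chebyshev's inequality gives
\[
\langle V_1,\zeta\rangle=\frac{m\lambda}{\sqrt k}+O_\P(\sqrt m),\qquad \|\zeta\|^2=(1+o_\P(1))\,m\lambda .
\]
Since $m/k\to\infty$, the column is accepted with probability tending to one. Apply Proposition \ref{prop:easy}.
\end{proof}

\subsection{Proofs for group testing}

Let $\overline W_k$ be the law of one outcome under the Bernoulli design. Put $g_k=dW_1/d\overline W_k$ and $g=dW_1/d\overline W$. The mixture weights of $\overline W_k$ converge to those of $\overline W$. So $g_k$ and $g$ are uniformly bounded, and $g_k=(1+o(1))g$ uniformly. Below, $C$ denotes constants depending only on $\mu$.

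We treat the constant-column design by comparison with the Bernoulli design with $\rho=\Delta/m$. A Bernoulli column has weight exactly $\Delta$ with probability $\kappa\ge c\Delta^{-1/2}$, by Stirling's formula. Conditioning on this event gives the constant-column law $\nu'$. Let $P$ and $P'$ be the laws of $(V,Y)$ under the two designs. Then
\begin{equation}\label{eq:cc}
P'\le\kappa^{-k}P,\qquad \nu'=\kappa^{-1}\nu\ \text{ on the support of }\nu'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gt}(a)]
Consider first the Bernoulli design, with $t=\lfloor\delta k\rfloor$ and $\delta$ small. Let $u\le t\rho$ be the probability that a test contains one of $t$ given defective items. On this event $\ell=g_k(y)$. On its complement,
\[
\ell=\frac{1-ug_k(y)}{1-u}=1+\frac{u}{1-u}\,(1-g_k(y)).
\]
The last term is at most $Cs$ in absolute value, and has mean zero under $\overline W_k$. Lemma \ref{lem:taylor} gives
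\[
\int\ell^{1+\gamma}\le1+u\,\big(\E_{W_1}g_k^\gamma-1\big)+C\gamma s^2 .
\]
Since $\E_{W_1}g_k^\gamma\ge1$, we may replace $u$ by $t\rho$. By \eqref{eq:rows},
\[
\Ren_\gamma(t)\le ms\Big(\mu\,\frac{\E_{W_1}g^\gamma-1}{\gamma}+C\delta+o(1)\Big).
\]
As $\gamma\downarrow0$, the first term in the bracket decreases to $\mu\,\E_{W_1}\log g=I$. Fix $\gamma$ so that it is at most $(1+\eta/16)I$. Then for all small $\delta$ and large $k$, the assumption $m\le(1-\eta)m^*$ gives
\[
\Ren_\gamma(t)\le(1-\tfrac9{10}\eta)\,t\log N .
\]
Corollary \ref{cor:asym} applies.

For the constant-column design, use the same reference measure $Q$, namely the law of $Y$ under $P$. By \eqref{eq:cc}, the new density satisfies $L_t'\le\kappa^{t-k}L_t$ on the support of $\nu'^{\otimes t}\otimes Q$. Hence
\[
\int L_t'^{\,1+\gamma}\,d(\nu'^{\otimes t}\otimes Q)\le\kappa^{-2k}\int L_t^{1+\gamma}\,d(\nu^{\otimes t}\otimes Q).
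\]
Since $\Delta=O(\log N)$, our bound on $\Ren_\gamma(t)$ increases by $O(k\log\log N)=o(t\log N)$. Corollary \ref{cor:asym} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gt}(b)]
Put $K=\KL(W_1\|\overline W)$ and $n=m\rho$, so that $n=\Delta$ in the constant-column design. Then $nK\ge(1+\eta-o(1))\log N$, and in particular $n\to\infty$. Choose $c>0$ with $(1-2c)(1+\eta)>1$. Define
\[
T(v)=\sum_{a:\,v_a=1}\log g(Y_a),\qquad \bar g=\frac1m\sum_{a=1}^m g(Y_a).
\]
Accept a column $v$ if $\bar g\le1+cK$ and $T(v)\ge(1-c)nK$.

Let $V'$ be an independent column. In both designs,
\[
\E[e^{T(V')}\mid Y]\le e^{n(\bar g-1)}.
\]
For the Bernoulli design this follows from $1+x\le e^x$. For the constant-column design, Maclaurin's inequality bounds the left side by $\bar g^{\,\Delta}$. By Markov's inequality, $V'$ is accepted with probability at most $e^{-(1-2c)nK}=o(1/N)$.

A planted column belongs to $(1+o_\P(1))n$ tests, and their outcomes are i.i.d.\ with law $W_1$. By the law of large numbers, $T(V_1)=(1+o_\P(1))nK$.

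It remains to check the condition on $\bar g$. Under $P$, the variables $g(Y_a)$ are i.i.d.\ and bounded, with mean $1+o(1)$. Hoeffding's inequality gives $P(\bar g>1+cK)\le e^{-c'm}$ for some $c'>0$. By \eqref{eq:cc} this probability also tends to zero under $P'$, because $k\log(1/\kappa)=O(k\log\Delta)=o(m)$. So a planted column is accepted with probability tending to one. Apply Proposition \ref{prop:easy}.
\end{proof}

\end{document}
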